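# Bisubmodular flows and layered decoding, one node at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raja and Viswanath proved a max-flow min-cut theorem for layered networks with bisubmodular capacities. They used it to show that compress-and-forward with layer-by-layer backward decoding comes within a constant $\kappa_1$ of the minimum cut. We give short, self-contained proofs of both results. The flow is chosen one node at a time, and a single submodular inequality shows that a choice is always available. No polymatroid theory, linear programming duality or induction on layers is needed. The same argument selects compression rates with which layered decoding achieves the full noisy network coding rate.

## 1. Results and previous work

Let $V=O_1\sqcup\dots\sqcup O_L$ be a set of $n$ nodes in $L\ge2$ layers. For a vector $f$, write $f(A)=\sum_{v\in A}f(v)$.

### 1.1 The flow theorem

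For each $l<L$, a *capacity function* $\rho_l:2^{O_l}\times2^{O_{l+1}}\to\mathbb R_{\ge0}$ is given. It vanishes when either argument is empty, and it satisfies
$$\rho_l(U\cup U',W\cap W')+\rho_l(U\cap U',W\cup W')\le\rho_l(U,W)+\rho_l(U',W').\tag{1}$$
For arbitrary, possibly overlapping, sets $A,B\subseteq V$, put
$$\rho(A,B)=\sum_{l<L}\rho_l(A\cap O_l,\,B\cap O_{l+1}).$$
Then $\rho$ also satisfies (1). The value of a cut $\Omega$ is $C(\Omega)=\rho(\Omega,V\setminus\Omega)$.

A *flow* is a vector $f:V\to\mathbb R_{\ge0}$ with $f(O_1)=f(O_L)$ and
$$f(W)-f(O_l\setminus U)\le\rho_l(U,W)\qquad(l<L,\ U\subseteq O_l,\ W\subseteq O_{l+1}).\tag{2}$$

**Theorem 1** ([1, Theorem 4 and Appendix B]). *Let $\alpha,\beta\ge0$ be vectors supported on $O_1$ and $O_L$ respectively, with $\alpha(V)=\beta(V)$. A flow equal to $\alpha$ on $O_1$ and to $\beta$ on $O_L$ exists if and only if*
$$\alpha(\Omega)-\beta(\Omega)\le C(\Omega)\qquad\text{for all }\Omega\subseteq V.\tag{3}$$
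*In particular, if $O_1=\{s\}$ and $O_L=\{d\}$, then*
$$\max_f f(s)=\min_{s\in\Omega,\ d\notin\Omega}C(\Omega).$$
*The flow can be computed in polynomial time from value oracles for the $\rho_l$. It can be taken integral if the data are integral.*

### 1.2 The coding theorem

Now let $O_L=\{d\}$. The nodes of $O_1$ are *sources*, and the nodes of $O_2,\dots,O_{L-1}$ are *relays*. As in [1], the network is memoryless, with channel law
$$\prod_{l<L}\ \prod_{v\in O_{l+1}}p(y_v\mid x_{O_l}).$$
Fix independent inputs $X_v$ and, at the relays, independent test channels $p(\hat y_v\mid y_v)$. Put $\hat Y_d=Y_d$. We take the alphabets to be finite; Section 4.4 covers other alphabets, including Gaussian networks. For a relay $v\in O_{l+1}$, let
$$\delta_v=I(Y_v;\hat Y_v\mid X_{O_l}),$$
and let $\delta_v=0$ at all other nodes.

In *compress-and-forward*, each relay quantizes its received block, bins the result at some rate $r_v$, and transmits a codeword for the bin index. In *layered decoding*, the destination decodes the indices sent by layer $L-1$, uses them to decode those sent by layer $L-2$, and so on back to the sources.

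**Theorem 2.** *Compress-and-forward with layered decoding achieves the source rates $(R_v)_{v\in O_1}$ if*
$$R(\Omega\cap O_1)<I(X_\Omega;\hat Y_{\Omega^c}\mid X_{\Omega^c})-\delta(\Omega)\tag{4}$$
*for every $\Omega\subseteq V\setminus\{d\}$ that contains a source. The rates $r_v$ can be computed by at most $2n$ submodular minimizations.*

Condition (4) is the noisy network coding bound [2], which [1] obtains with joint decoding. For layered decoding, Theorems 3 and 5 of [1] have $|\Omega\cap O_1|\,\kappa_1$ in place of $\delta(\Omega)$, where
$$\kappa_{L-1}=0,\qquad \kappa_l=I(Y_{O_{l+1}};\hat Y_{O_{l+1}}\mid X_{O_l})+|O_{l+1}|\,\kappa_{l+1}.$$

**Theorem 2 implies those theorems.** By conditional independence, the mutual information in this recursion equals $\delta(O_{l+1})$. Hence $\kappa_1\ge\delta(V)\ge\delta(\Omega)$. The paper [1] also allows $Y_d$ to be quantized, but this can only lower the cut values.

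The improvement can be large. With $k$ layers of $m$ relays and $\delta_v=1$ at each relay, $\kappa_1=m+m^2+\dots+m^k$, whereas $\delta(\Omega)\le km$.

### 1.3 Previous proofs

The proof of Theorem 1 in [1] follows the route of Tabatabaei Yazdi and Savari [3] for matrix-rank capacities. It splits the network at a middle layer and defines two auxiliary functions by minimizing over cuts of the two halves. It proves that these are polymatroid rank functions, applies Edmonds's polymatroid intersection theorem [4], and recurses on both halves.

Goemans, Iwata and Zenklusen [5] treat such flows through the theory of polylinking systems, and Fujishige [6] extends their formula beyond layered networks. The quickest polyhedral derivation we know uses the theorem that the base polyhedron of a sum of submodular functions is the Minkowski sum of their base polyhedra. The usual proof of that theorem needs the greedy algorithm and convex separation, and integrality needs a further argument.

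For the coding theorem, [1] also invokes the noisy network coding theorem [2] at every hop. Wu and Xie [7] and Hou and Kramer [8] reach the noisy network coding rate in general networks by backward decoding over many time blocks. Their decoders process the participating relays together in each block, rather than one network layer at a time.

### 1.4 What is new

1. **A direct proof of Theorem 1.** We let the two arguments of $\rho$ vary independently and apply a one-variable extension step to the whole network. The auxiliary polymatroids, the recursion and the intersection theorem all disappear. The complete existence proof, including integrality, is Sections 2 and 3. It uses no outside result.
2. **Layered decoding without the loss $\kappa_1$.** We treat each relay as a source of rate $\delta_v$, instead of subtracting $\kappa_l$ from a flow afterwards. The error analysis is then one union bound per hop and uses no network coding theorem.

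We do not claim the extension lemma below as a new principle. It is a form of Frank's sandwich and submodular-flow feasibility theorems [9]. Its proof follows the familiar Hahn–Banach pattern, with the uncrossing step used in proofs of those theorems and of Hoffman's circulation theorem (see [10]). The idea of discarding unhelpful relays comes from [7, 8, 11]. Quantization by rejection sampling is used as in [12].

## 2. The extension lemma

Call a real function $\Phi$ on pairs of subsets of a finite set $N$ *submodular* if
$$\Phi(A,B)+\Phi(A',B')\ge\Phi(A\cup A',B\cup B')+\Phi(A\cap A',B\cap B').$$
Adding an additive function of $A$ or of $B$ preserves this property.

**Lemma.** *If $\Phi$ is submodular and $\Phi(A,A)\ge0$ for all $A$, then some $f:N\to\mathbb R$ satisfies*
$$f(A)-f(B)\le\Phi(A,B)\qquad\text{for all }A,B\subseteq N.$$
*If $\Phi$ is integer-valued, so is $f$.*

**Proof.** Start with $f=0$ and fix its values one at a time. Let $P$ be the set of elements fixed so far. We maintain
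$$G(A,B):=\Phi(A,B)-f(A)+f(B)\ge0\quad\text{whenever $A$ and $B$ agree outside }P.\tag{5}$$
For $P=\emptyset$ this is the hypothesis, and for $P=N$ it is the conclusion.

Take $v\notin P$. Setting $f(v)=t$ does not affect the pairs already covered by (5). The new pairs agree outside $P\cup\{v\}$ and are of two kinds:

- a pair $(A,B)$ with $v\in A\setminus B$ requires $t\le G(A,B)$;
- a pair $(A',B')$ with $v\in B'\setminus A'$ requires $t\ge-G(A',B')$.

Take one pair of each kind. Their union contains $v$ on both sides, and their intersection contains $v$ on neither. So both are covered by (5), and
$$G(A,B)+G(A',B')\ge G(A\cup A',B\cup B')+G(A\cap A',B\cap B')\ge0.$$
Thus every upper bound on $t$ is at least every lower bound. Let $t$ be the smallest upper bound. ∎

**Computation.** A pair of the first kind is specified by two bits for each element of $P$ and one bit for each element outside $P\cup\{v\}$. The function $G$ is submodular in these bits. So $f$ is found by $|N|$ submodular minimizations, each on fewer than $2|N|$ elements. A submodular function given by a value oracle can be minimized in strongly polynomial time [10, Chapter 45]. We use this fact only for running times.

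## 3. Proof of Theorem 1

*Necessity.* Sum (2) over $l$, with $U=\Omega\cap O_l$ and $W=O_{l+1}\setminus\Omega$. The right sides add up to $C(\Omega)$. The left sides telescope to $f(O_L\setminus\Omega)-f(O_1\setminus\Omega)=\alpha(\Omega)-\beta(\Omega)$.

*Sufficiency.* Put
$$\Phi(A,B)=\rho(V\setminus B,\,A)+\alpha(A)-\beta(B).$$
This is submodular by (1). The inequality $\Phi(A,A)\ge0$ is (3) for $\Omega=V\setminus A$. Take $f$ from the Lemma and read off three kinds of pairs:

- $(A,B)=(W,\,O_l\setminus U)$ gives the capacity constraint (2);
- $(A,B)=(\emptyset,\{v\})$ gives $f(v)\ge\beta(v)\ge0$ for every $v$;
- $(A,B)=(\{v\},\emptyset)$ gives $f(v)\le\alpha(v)$ for $v\in O_1$.

Constraint (2) with $U=\emptyset$ and $W=O_{l+1}$ says $f(O_{l+1})\le f(O_l)$. Hence
$$\beta(V)\le f(O_L)\le\dots\le f(O_1)\le\alpha(V)=\beta(V).$$
Equality holds throughout, so $f=\alpha$ on $O_1$ and $f=\beta$ on $O_L$. Integrality and the running time follow from Section 2.

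With one source and one destination, take $\alpha(s)=\beta(d)=R$. The left side of (3) is $R$ when $s\in\Omega$ and $d\notin\Omega$, and it is at most $0$ otherwise. This gives the max-flow min-cut formula. ∎

For $L=3$, with $\rho_1(\{s\},\cdot)$ and $\rho_2(\cdot,\{d\})$ two polymatroid rank functions, that formula is Edmonds's min–max formula. So the theorem that [1] imports is a special case of what we have just proved.

## 4. Proof of Theorem 2

Use the capacities of [1]:
$$\begin{aligned}\rho_l(U,W)&=I(X_U;\hat Y_W\mid X_{O_l\setminus U})\\&=H(X_{O_l\setminus U},\hat Y_W)-\sum_{u\in O_l\setminus U}H(X_u)-\sum_{w\in W}H(\hat Y_w\mid X_{O_l}).\end{aligned}$$
Joint entropy is submodular and the two sums are additive, so (1) holds. The tuples $(X_{O_l},\hat Y_{O_{l+1}})$ are independent for different $l$. Therefore $C(\Omega)=I(X_\Omega;\hat Y_{\Omega^c}\mid X_{\Omega^c})$.

### 4.1 The rates

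Let $b_v=R_v$ at sources and $b_v=\delta_v$ at relays. Let $Z$ be a largest minimizer of
$$F(\Omega)=C(\Omega)-b(\Omega),\qquad\Omega\subseteq V\setminus\{d\}.$$
Since $F(Z)\le F(\emptyset)=0$, condition (4) shows that $Z$ contains no source. The relays in $Z$ get rate $r_v=0$.

Put $K=V\setminus(Z\cup\{d\})$. For nonempty $A\subseteq K$, apply (1) to the pairs $(A,V\setminus(Z\cup A))$ and $(Z,V\setminus Z)$. This gives
$$\rho(A,V\setminus(Z\cup A))-b(A)\ge F(Z\cup A)-F(Z)>0.$$
So for small $\varepsilon>0$, the Lemma applies on $K$ to
$$\Phi(A,B)=\rho(A,V\setminus(Z\cup B))-b(B)-\varepsilon(|A|+|B|).$$
Call the resulting vector $r$. The pair $(\emptyset,\{v\})$ gives $r_v>b_v\ge0$. In particular, $r_v>R_v$ at each source. For $U\subseteq O_l\cap K$ and $W\subseteq O_{l+1}\cap K$, the pair $(U,W)$ gives
$$r(U)-r(W)+\delta(W)-\rho_l\big(U,\,O_{l+1}\setminus(Z\cup W)\big)\le-\varepsilon(|U|+|W|).\tag{6}$$

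To compute these rates, minimize the submodular function $F$ once freely, and once with each $v\ne d$ forced into $\Omega$. Minimizers are closed under union, so $Z$ consists of the nodes whose inclusion does not raise the minimum. If $\gamma$ is the least positive increase, then $\varepsilon=\gamma/(2n)$ works. The Lemma takes fewer than $n$ further minimizations.

### 4.2 The code

Let $T$ be the block length and let $\eta=\varepsilon/3$. All random choices below are independent.

Each node $v\ne d$ draws $M_v=\lceil2^{Tr_v}\rceil$ codewords $\mathbf x_v(m)$, i.i.d. from $p(x_v)$, and sends $\mathbf x_v(m_v)$. At a source, $m_v$ is the message. At a node of $Z$, $m_v=1$.

For a relay $v\in K$, put $\Gamma_v=2^{T(I(Y_v;\hat Y_v)+\eta)}$. The relay draws $N_v=\lceil T\Gamma_v\rceil$ quantization words $\hat{\mathbf y}_v(j)$, i.i.d. from $p(\hat y_v)$. It assigns each index $j$ a uniform bin $\pi_v(j)\in\{1,\dots,M_v\}$.

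Write $g=p(\hat{\mathbf y}\mid\mathbf y)/p(\hat{\mathbf y})$, and call $(\mathbf y,\hat{\mathbf y})$ *typical* if $|T^{-1}\log_2 g-I(Y_v;\hat Y_v)|\le\eta$. On receiving $\mathbf y$, the relay scans its words in order. It accepts a typical word with probability $g/\Gamma_v\le1$ and rejects all other words. Let $J_v$ be the first accepted index. If there is none, the relay *fails* and sets $J_v=1$. It then puts $m_v=\pi_v(J_v)$. The acceptance tests use uniform thresholds drawn with the codebook, so every code in the ensemble is deterministic.

Given $\mathbf y$, each word is accepted with the same probability $a\le1/\Gamma_v$. Hence the relay succeeds and selects the sequence $\hat{\mathbf y}$ with probability
$$c\;p(\hat{\mathbf y}\mid\mathbf y)\,\mathbf 1[(\mathbf y,\hat{\mathbf y})\text{ typical}],\qquad c=\frac1{\Gamma_v}\sum_{j=0}^{N_v-1}(1-a)^j\in[\,1-e^{-T},\ T+1\,].\tag{7}$$
The bounds on $c$ follow from $1-(1-1/\Gamma_v)^{N_v}\le c\le N_v/\Gamma_v$.

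### 4.3 Decoding one layer

Fix $l$, put $S=O_{l+1}\setminus Z$, and let $P$ be the law of $(X_{O_l},\hat Y_S)$. For $U,W$ as in (6), let $Q_{U,W}$ be the law obtained by replacing each $X_u$ $(u\in U)$ and each $\hat Y_w$ $(w\in W)$ by a copy independent of everything else. Expanding in entropies gives
$$E_{U,W}:=D(P\,\|\,Q_{U,W})=\rho_l(U,S\setminus W)+\sum_{w\in W}I(X_{O_l};\hat Y_w).\tag{8}$$
Here $I(X_{O_l};\hat Y_w)=I(Y_w;\hat Y_w)-\delta_w$, because $X_{O_l}\to Y_w\to\hat Y_w$ is a Markov chain.

Let $\mathcal T$ be the set of length-$T$ sequences on which $P^T\ge2^{T(E_{U,W}-\eta)}Q_{U,W}^T$ for all $U,W$. Then
$$P^T(\mathcal T)\to1,\qquad Q_{U,W}^T(\mathcal T)\le2^{-T(E_{U,W}-\eta)}.\tag{9}$$
The first statement is the law of large numbers. The second follows by summing the defining inequality over $\mathcal T$.

**The decoder.** It already knows the indices $m_v$ of layer $l+1$, or it knows $\mathbf y_d$ if $l=L-1$. It looks for the unique *candidate*
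$$(m'_u)_{u\in O_l},\quad(j_v)_{v\in O_{l+1}\cap K},\qquad\text{with }\pi_v(j_v)=m_v,$$
whose words lie in $\mathcal T$. When $l=L-1$, these words include $\mathbf y_d$.

By considering the first step that errs, it suffices to bound the error of this step when it is given the true indices of layer $l+1$. Condition on the true $(m_u)_{u\in O_l}$. These are determined by the messages and the earlier hops. They are therefore independent of the transmit codebooks of $O_l$ and of the noise, quantizers and bins of $O_{l+1}$.

**The true candidate passes.** The transmitted and received sequences of this hop are i.i.d. across time. By the lower bound in (7), the probability that no relay in $S$ fails and the true words lie in $\mathcal T$ is at least
$$(1-e^{-T})^n\,\Pr_{\rm i.i.d.}\big[\text{the words lie in $\mathcal T$ and each relay's pair is typical}\big].$$
This tends to $1$ by (9) and the law of large numbers.

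**No false candidate passes.** A false candidate has a *type* $(U,W)\neq(\emptyset,\emptyset)$, where
$$U=\{u:m'_u\ne m_u\},\qquad W=\{v:j_v\ne J_v\}.$$
We have $U\subseteq K$, because each node of $Z$ has only one codeword. Fix a type, indices $m'_u\ne m_u$ for $u\in U$, and arbitrary indices $j_w$ for $w\in W$.

The bins are independent of all the words of this hop and of the indices $J_v$. So whenever $j_w\ne J_w$ for all $w\in W$, the bin conditions hold with conditional probability $\prod_{w\in W}M_w^{-1}$. Having extracted this factor, drop the requirements that $j_w\ne J_w$ and that the relays in $W$ succeed.

The words $\mathbf x_u(m'_u)$ $(u\in U)$ and $\hat{\mathbf y}_w(j_w)$ $(w\in W)$ have fixed indices. They are thus independent of one another, of the transmitted words, and of the outputs at $S\setminus W$. By the upper bound in (7), the probability that no relay in $S\setminus W$ fails and the candidate's words lie in $\mathcal T$ is at most $(T+1)^nQ^T_{U,W}(\mathcal T)$.

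Now sum over the indices and use (9). The probability that no relay in $S$ fails and some candidate of this type passes is at most
$$(T+1)^n\prod_{u\in U}M_u\prod_{w\in W}\frac{N_w}{M_w}\;2^{-T(E_{U,W}-\eta)}.$$
By (8), this is at most a polynomial in $T$ times $2^{T\theta}$, where
$$\theta=r(U)-r(W)+\delta(W)-\rho_l(U,S\setminus W)+\eta(|W|+1).$$
By (6), $\theta\le-(\varepsilon-2\eta)(|U|+|W|)\le-\eta$.

The numbers of types and of layers do not depend on $T$. So the error probability, averaged over the ensemble, tends to $0$, and some code does at least as well as the average. ∎

### 4.4 Other alphabets

The proof is unchanged if probability mass functions are replaced by densities with respect to a product measure, provided the entropies are finite. Take each variable's own law as its reference measure. This covers arbitrary alphabets whenever all the quantities $I(X_{O_l};Y_v)$ and, at the relays, $I(Y_v;\hat Y_v)$ are finite.

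In particular, it covers the Gaussian inputs and test channels of [1, Section 5]. To enforce a power limit, take the input variance slightly below the limit and replace every codeword that violates the limit by zero. This changes a transmitted word with probability tending to $0$.
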